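# Optimal steady Fock states via atomic reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter we determine how well a lossy cavity can be held in the Fock state $|N\rangle$ by atoms that couple to it one at a time with strength at most $\lambda$. Arbitrary atomic drives, quantum memory and feedback are allowed. If the bath ejects the field from $|N\rangle$ at rate $\Gamma$, the least steady infidelity is of order $(\Gamma\sqrt N/\lambda)^{2/3}$. Under a mild condition on very high photon numbers we obtain the exact prefactor, $2.26\ldots$, and a protocol that attains it.

---

A nonclassical state of light is useful only while it survives, and the lifetime of a number state falls in inverse proportion to its photon number. Reservoir engineering [1] and quantum feedback [2] counter this decay by coupling the field to an auxiliary system. Both leave a residual error. It is therefore natural to ask how small that error can be made when the coupling and the damping are given.

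Feedback with Rydberg atoms has held up to seven photons in a cavity [2], and atomic reservoirs have been proposed for the same task [3–5]. Using number-selective interactions, Prado, Rosado, de Moraes Neto and Moussa [4] reported fidelities of about $0.97$ for $N=5$ and $0.88$ for $N=10$ from an effective master equation. Selective pumping has since been realized in circuit QED [6], with fidelities $0.93$, $0.86$ and $0.77$ for $N=1,2,3$ [7]. Recent proposals draw their selectivity from Kerr or dispersive terms [8]. None of these works identifies an optimum. In the other direction, speed-limit arguments [9] give an infidelity floor of order $(\Gamma/\lambda\sqrt N)^2$, far below what any scheme achieves.

Here we close this gap. Let the cavity have damping rate $\gamma$ and thermal occupation $\bar n\le1$, and put $\mu=1+2\bar n$. The bath causes jumps out of $|n\rangle$ at the rate $\Gamma_n=\gamma(\mu n+\bar n)$. For a target $N\ge1$ we set
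$$\Gamma=\Gamma_N,\qquad x=\Gamma\sqrt N/\lambda .$$
Let $F$ be the long-time average of the population of $|N\rangle$. It equals the steady-state fidelity whenever a steady state exists. All times count, including atomic transits, since otherwise one could simply prepare the state just before looking at it.

We call a controller *tame* if the long-time probability of finding more than $N/\sqrt x$ photons is at most $x^{3/4}$. For small $x$ this follows from $\langle\hat n^2\rangle=O(N^2)$, where $\hat n=a^\dagger a$. We prove that, as $x\to0$, uniformly in $N$ and $\bar n$,
$$\inf_{\rm tame}(1-F)=\big[3(K/2)^{2/3}+o(1)\big]x^{2/3}=\big[2.26\ldots+o(1)\big]x^{2/3}.\tag{1}$$
Here $K=3\pi(b^2-1)/2b^3\approx1.310$, and $b\approx3.258$ is the positive root of $(1+b^2)\arctan b=b+b^3/3$. Without tameness, the lower bound still holds with $K$ replaced by $1$, which gives the prefactor $1.88\ldots$.

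The exponent comes from a trade-off. An atom that borrows a photon with probability $\eta^2$ distinguishes $N$ from $N\pm1$ at a rate of at most $\eta\lambda/\sqrt N$. The borrowing and the delay in noticing jumps together cost $\eta^2+Kx/\eta$.

By the controller we mean all atoms, lasers, detectors and memories, together with their own environments. It has no access to the cavity bath. We dilate its measurements and dissipation to unitary dynamics and pass to the interaction picture. This leaves
$$H(t)=\lambda\big[a^\dagger B(t)+aB^\dagger(t)\big],\qquad \|B\|\le1,\quad B^2=0,\tag{2}$$
where $B(t)$ is otherwise an arbitrary measurable family of controller operators. The condition $B^2=0$ says that one atomic transition is coupled at a time, as in Ref. [4]. The joint state obeys
$$\dot\rho=-i[H,\rho]+\sum_\pm\Gamma_\pm\Big(\ell_\pm\rho\,\ell_\pm^\dagger-\tfrac12\{\ell_\pm^\dagger\ell_\pm,\rho\}\Big),\tag{3}$$
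with $\ell_-=a/\sqrt N$, $\ell_+=a^\dagger/\sqrt{N+1}$, $\Gamma_-=\gamma(1+\bar n)N$ and $\Gamma_+=\gamma\bar n(N+1)$. Thus $\Gamma_-+\Gamma_+=\Gamma$. We call the two kinds of jump losses and gains, and we eliminate no atomic level adiabatically.

Our protocols alternate a *reset* with a *watch*. The reset has three stages, and each atom is measured as it leaves.

(a) A number $J=\lceil5\mu(2N+5)\rceil$ of resonant atoms enter in $|g\rangle$, one after another. Each stays for an exponentially distributed time of rate $\kappa=2\lambda\sqrt N$.

(b) Atoms in $|g\rangle$ undergo resonant pulses of duration $\pi/(2\lambda\sqrt k)$, for $k=N+1,\dots,1$. This empties any state with at most $N+1$ photons.

(c) Atoms in $|e\rangle$ undergo the same pulses for $k=1,\dots,N$. This is the usual ladder preparation of $|N\rangle$ [10].

Stage (c) and the whole reset have mean durations
$$t_\uparrow=\frac{\pi}{2\lambda}\sum_{k=1}^Nk^{-1/2},\qquad t_R=\frac J\kappa+2t_\uparrow+\frac{\pi}{2\lambda\sqrt{N+1}}=O(\sqrt N/\lambda).\tag{4}$$

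Let $S$ count the photons plus the excited atoms in use. Outside stage (a), we also detect and remove each excited atom at rate $\mu\gamma$. Bath jumps and these removals, together called *events*, then occur at the total rate $\Gamma_S$. Since this rate depends only on $S$, the evolution between events is exactly the bath-free one, up to a scalar factor. We write $G=\gamma\bar n(N+2)$ for the gain rate at $N+1$ photons.

The watch ends at an alarm or at the signal of a Poisson timer of rate $\nu\ge G$. A removal counts as an alarm. The atoms are then measured, which leaves the field in a Fock state on each trajectory. The watches used below share the following properties, which define the parameters $\eta$, $r$, $\tau$ and $\beta$.

- A watch conserves $S$ between events, and its atoms bring in at most one quantum.
- Started from $|N\rangle$, it is *quiet* until the first event or timer signal, which arrives at a constant total rate $r$. Meanwhile the population of $|N\rangle$ is at least $1-\eta^2$.
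- A bath jump ends the quiet period at a rate of at most $\Gamma$ and starts a *hunt*. The hunt lasts until the watch ends, or until a further jump that we declare a *failure*.
- In quiet periods and hunts the photon number is at most $N+1$. The mean time that a hunt spends outside $|N\rangle$ is at most $\tau$.
- Hunts that will fail are started at a rate of at most $\beta$, and $S\le N+3$ just after a failure.

For $x\le1/(50\mu)$ and a thermal initial state, we claim that
$$F\ge\frac{1-\eta^2}{1+\Gamma\tau+\beta/\nu+r(t_R+f/\nu)/(1-f)},\qquad f=2Gt_R+\tfrac32\Gamma t_\uparrow+\frac\beta r,\tag{5}$$
provided $f<1$.

To prove this, we must control excursions to high photon number. Consider the excess $v=(S-N-1)_+$. The bath raises its mean at a rate of at most $G$: the drift vanishes for $S\le N$, is at most $G$ for $S=N+1$, and equals $\gamma(\bar n-\langle\hat n\rangle)$ for larger $S$.

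Suppose that an atom of stage (a) meets $n\ge N+2$ photons and leaves $n'$ behind. Without the bath it would exit excited with probability $n/[2(n+N)]\ge1/4$. By Duhamel's formula the true probability is $P_e\ge1/4-\Gamma_n/\kappa$. Moreover $d\langle S\rangle/dt\le-\gamma(\langle S\rangle-1-\bar n)$ during the transit. Using $P_e\ge\kappa P_e/[\mu(\kappa+\gamma)]$, we find
$$\langle n-n'\rangle\ge P_e+\frac{\gamma(n-1-\bar n)}{\kappa+\gamma}\ge\frac{\kappa/(4\mu)-\mu\gamma}{\kappa+\gamma}\ge\frac1{4\mu}-\frac{2\Gamma}\kappa .\tag{6}$$
The overshoot $(N+1-n')_+$ is at most $(N+2-S)_+$. The latter starts at zero and grows at a rate of at most $\Gamma_{N+2}\le3\Gamma$. Since $\Gamma/\kappa\le x/2$, this atom lowers $\langle v\rangle$ by at least $1/(4\mu)-5x/2\ge1/(5\mu)$.

Call a reset *stuck* if all $J$ atoms of stage (a) meet more than $N+1$ photons, and let $s$ be the probability of this. If it is not stuck and no gain intervenes, stage (b) reaches the vacuum, since losses and removals only help. The reset is therefore *bad*, meaning stuck or disturbed by a gain or by an event in stage (c), with probability at most $s+Gt_R+\Gamma t_\uparrow$. Otherwise it delivers $|N\rangle$.

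Stage (c) adds at most $N$ to $v$, and does so only in a stuck reset or after a gain. A watch adds on average at most $1+G/\nu\le2$ after a bad reset and at most $3$ after a failure. In all other cases it ends with $v=0$. Over one cycle, therefore,
$$\langle\Delta v\rangle\le-(2N+5)s+Gt_R+N(s+Gt_R)+2(s+Gt_R+\Gamma t_\uparrow)+3\beta/r .\tag{7}$$
We sum this over the cycles begun before time $t$. The last of them overruns $t$ by at most $t_R+1/\nu$ on average. Since $v\ge0$, the long-run mean of $s$ is at most $Gt_R+\Gamma t_\uparrow/2+\beta/r$, and the long-run fraction of bad resets is at most $f$.

After a bad reset or a failure, the watch lasts at most a further $1/\nu$ on average. Per cycle, the mean time in $|N\rangle$ is thus at least $(1-f)(1-\eta^2)/r$. The mean time outside it is at most $t_R+f/\nu+(1-f)(\eta^2+\Gamma\tau+\beta/\nu)/r$. This proves Eq. (5). The same count bounds the probability of more than $N+1$ photons by
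$$\big[r(t_R+f/\nu)+\beta/\nu\big]/(1-f).\tag{8}$$
Good resets are regeneration points with non-lattice spacing, so by the renewal theorem the photon distribution approaches a true steady state.

We now treat three cases: $i)$ a simple watch with explicit guarantees, $ii)$ a watch that attains Eq. (1), and $iii)$ an arbitrary controller.

$i)$ As in dispersive photon counting [11], we use a detuned atom. With $\sigma=|g\rangle\langle e|$, let
$$h=\Delta\sigma^\dagger\sigma+\lambda(a^\dagger\sigma+a\sigma^\dagger)-E_N,\qquad E_n=\tfrac12\Big(\Delta-\sqrt{\Delta^2+4\lambda^2n}\Big).\tag{9}$$
The dressed state $\cos\vartheta|N,g\rangle-\sin\vartheta|N-1,e\rangle$, with $\tan2\vartheta=2\lambda\sqrt N/\Delta$, is annihilated by $h$. A resonant pulse shorter than $1/\Delta$ prepares it from $|N,g\rangle$, and we may take $\eta=\lambda\sqrt N/\Delta\ge\sin\vartheta$. In the sectors $S\neq N$, the eigenvalues of $h$ are $E_S-E_N$ and, for $S\ge1$, $\Delta-E_S-E_N$. All have modulus at least
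$$\chi=\lambda^2/\sqrt{\Delta^2+4\lambda^2(N+1)}.$$

After the dressing pulse we apply $(|0\rangle\langle1|+|1\rangle\langle0|)\otimes h$, where the first factor acts on a memory qubit prepared in $|0\rangle$. The state $|1\rangle$ decays at rate $k=2\sqrt2\chi$, and this decay is the alarm. The dressed target is exactly dark, so $r=\Gamma+\nu$.

For an eigenvalue $E$ of $h$, the memory is a damped two-level system. Its mean time to alarm is $2/k+k/(4E^2)$ from $|0\rangle$ and $2/k$ from $|1\rangle$. For $S\ne N$ this is at most $\tau_1=\sqrt2/\chi$ from $|0\rangle$. From an arbitrary state it is at most the sum of the two times, hence at most $3\tau_1/2$.

We declare every further jump a failure, except a loss preceded only by losses. A hunt of mean length $\tau$ contains at most $\Gamma\tau$ such losses on average, and each prolongs it by at most $3\tau_1/2$. We may therefore take
$$\tau=\frac{\tau_1+1/\Delta}{1-3\Gamma\tau_1/2},\qquad\beta=G(\Gamma+\Gamma_{N+1})\tau .\tag{10}$$

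For an estimate we adopt the microwave parameters of Ref. [4], namely $\lambda=5\times10^5\,$Hz, $\gamma=7.5\,$Hz and $\bar n=0.05$. We choose $\Delta=44\lambda$ and $\nu=\Gamma$. Direct substitution in Eqs. (4), (5) and (10) gives the following values.

| $N$ | $\lambda\tau$ | $\lambda t_R$ | $f$ | $F$ in Ref. [4] | $F$ guaranteed by Eq. (5) | $F$ from the leading term of Eq. (1) |
|---|---|---|---|---|---|---|
| 5 | 63.2 | 29.4 | 0.00131 | 0.97 | 0.984 | 0.993 |
| 10 | 64.0 | 38.1 | 0.00326 | 0.88 | 0.964 | 0.985 |
| 25 | 66.6 | 57.8 | 0.0122 | – | 0.894 | 0.963 |

The guaranteed values include every transit and every reset. For $x\to0$, the choices $\eta^3=x/\sqrt2$ and $\nu=\Gamma x^{-1/6}$ give $1-F\le[3\cdot2^{-1/3}+o(1)]x^{2/3}$. This is already within $6\%$ of Eq. (1).

$ii)$ The remaining improvement is governed by a variational problem. It is a relative of the sojourn-time inequality of Gislason, Sabelli and Wood [12] and of the arrival-time inequality of Kiukas *et al.* [13]. For an even positive-definite function $c(u)=\int q(E)e^{-iEu}dE$ with $c(0)=1$, define
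$$I[c]=\int_0^\infty(c^2+c'^2)\,du=\pi\int q^2(1+E^2)\,dE .\tag{11}$$
The spectral density $q$ exists whenever $I$ is finite. Consider
$$q_*(E)=\frac3{2b^3}\,\frac{(b^2-E^2)_+}{1+E^2}.$$
It satisfies $\int q_*(1+E^2)\,dE=2$, and the equation for $b$ says that $\int q_*\,dE=1$. Hence $q_*$ has unit variance and gives $I=K$.

This value is the minimum, in the robust sense that
$$c(u)\ge1-\alpha|u|-u^2/2\ \text{ for all }u\quad\Longrightarrow\quad I[c]\ge K-O(\alpha^{2/3})\quad(\alpha\to0).\tag{12}$$
Indeed, $q^2\ge2qq_*-q_*^2$ gives
$$I[c]\ge\frac{3\pi}{b^3}\Big[b^2-\int q\min(E^2,b^2)\,dE\Big]-K .$$
For $z>0$ we have $\min(E^2,b^2)\le(z^2+b^2)E^2/(z^2+E^2)$, and
$$\int\frac{qE^2\,dE}{z^2+E^2}=z\int_0^\infty e^{-zu}(1-c)\,du\le\frac{1+\alpha z}{z^2}.$$
Taking $z=\alpha^{-1/3}$ proves Eq. (12).

From now on we put $\xi=x^{1/3}$ and choose the unit of time so that
$$\sqrt N/\lambda=\xi,\qquad\Gamma=\xi^2 .$$
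Fix a real smooth function $p$ with compact support in $(0,L)$ and $\|p\|_2=\|p'\|_2=1$. Its autocorrelation $c_p$ can have $I[c_p]$ as close to $K$ as we wish. To see this, approximate $\sqrt{q_*}$ by a smooth even function of compact support, take the Fourier transform, cut it off smoothly far away, translate and rescale.

Let $\delta=\sqrt\xi$ and $d=\lceil L/\delta\rceil+1$. The memory is now a $d$-level register, prepared in the unit vector $|p\rangle\propto\sum_{j=0}^{d-1}p(j\delta)|j\rangle$. Define the shift $D|j\rangle=|j-1\rangle$, with $D|0\rangle=0$. Since $p(0)=0$,
$$D|p\rangle=\cos\theta|p\rangle+\sin\theta|p_1\rangle,\qquad\theta=\delta[1+o(1)],$$
for a unit vector $|p_1\rangle\perp|p\rangle$. Let $\Pi$ project on the plane of these two vectors. Let $\Lambda=i(|p_1\rangle\langle p|-|p\rangle\langle p_1|)$ and $R_\theta=e^{-i\theta\Lambda}$.

The contraction $W=R_{-\theta}D$ fixes $|p\rangle$, and hence so does $W^\dagger$. It therefore commutes with $Z=2|p\rangle\langle p|-1$. As $ZR_\theta Z=R_{-\theta}$, we obtain
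$$R_\theta W=D,\qquad R_{-\theta}W=ZDZ.\tag{13}$$

Fix $\omega>0$ and choose $\Delta=\lambda^2/\omega$, so that $\eta=\omega\xi$. The watch uses a sensing atom in $|g\rangle$, a spare atom in $|e\rangle$ and a flag qubit. It repeats a step of duration $\theta/\omega+O(\xi^2)$, which acts differently on two branches of the memory.

On the branch $\Pi$, we dress the sensing atom as in $i)$, apply $\Lambda\otimes h$ for a time $\theta/\omega$, and undo the dressing. This acts trivially on $|N,g\rangle$. The states $|N\mp1,g\rangle$ stay within $O(\xi)$ of their lower dressed states, and $E_{N\mp1}-E_N=\pm\omega[1+O(\xi^2)]$. For these states the memory therefore undergoes $R_{\pm\theta}$, up to an error $O(\xi)$.

On the branch $1-\Pi$, we restore $|N\rangle$ coherently at the start of the step and undo the restoration at its end. The flag is prepared in $(|0\rangle+|1\rangle)/\sqrt2$. Conditionally on its state $|1\rangle$, the sensing atom is coupled for a time $\pi\sqrt{N+1/2}/\lambda$ at detuning $2\lambda\sqrt{(N+1)/(2N+1)}$. The generalized Rabi angles of $|N-1,g\rangle$ and $|N+1,g\rangle$ are then exactly $2\pi N$ and $2\pi(N+1)$. Both states return to themselves, with opposite signs, so the flag records which error occurred. A flag-controlled $\pi$ pulse on the spare or the sensing atom now produces $|N\rangle$. Restoring and undoing take a time $O(\xi)$, and their product is the identity.

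Each step ends with two tests. An excited sensing atom raises the alarm. So does the memory state $|0\rangle$, and the other outcome of this second test applies $W$. On every branch only one atom is coupled at a time, so Eq. (2) holds.

In the quiet period the memory stays in $|p\rangle$, there are no false alarms from these tests, and $r=\Gamma_{N+1}+\nu$. We declare every second jump a failure. By Eq. (13), the no-alarm memory state in the $j$th full step of a hunt is $D^j|p\rangle$ or $ZD^j|p\rangle$, up to a rotation within $\Pi$. The error accumulated over $d+1$ steps, including the step in which the jump occurred, is $O(\delta+d\xi)=O(\delta)$.

Since $D^d=0$, the no-alarm map for $d+1$ steps has norm $O(\delta)$ on every memory state. The hunt thus has mean duration $O(1)$, so $\beta=O(\xi^4)$. Apart from the short restoring pulses, the field is outside $|N\rangle$ only on the branch $\Pi$. The overlaps of $D^j|p\rangle$ with $|p\rangle$ and $|p_1\rangle$ converge to $c_p(j\delta)$ and $-c_p'(j\delta)$. Hence
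$$\tau=\frac\theta\omega\sum_{j=0}^{d}\|\Pi D^j|p\rangle\|^2+O(\delta)=\frac{I[c_p]}\omega+o(1).\tag{14}$$

With $\nu=\xi^{3/2}$, Eq. (5) gives
$$1-F\le\xi^2\big[\omega^2+I[c_p]/\omega+o(1)\big].$$
Expression (8) is $O(x^{5/6})$, so the protocol is tame for small $x$. Taking $\omega^3=K/2$ and letting $I[c_p]\to K$ proves the upper bound in Eq. (1).

$iii)$ It remains to show that no controller does better. Write $P=|N\rangle\langle N|$, $Q=1-P$ and $\hat\Gamma=\Gamma_{\hat n}$. We may assume that $\epsilon=1-F\le3\Gamma$.

The key is a pair of operators that act on $|N\rangle$ as the jumps do, but whose commutators with $H$ vanish there. Set
$$A_-=\sum_{n\ge1}\frac{u_n}{\sqrt n}|n-1\rangle\langle n|,\qquad A_+=\sqrt{\frac{N+1}N}\,A_-^\dagger,$$
$$u_n=\begin{cases}n/\sqrt N,&n\le N,\\ \sqrt N,&n=N+1,\\ \sqrt N\,\dfrac{N+2}{N+1}\min\Big(1,\dfrac{2N+4}n\Big),&n\ge N+2.\end{cases}\tag{15}$$
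Then $A_\pm P=\ell_\pm P$, $\|A_\pm\|\le\sqrt2$ and $\|\hat\Gamma A_\pm\|=O(\Gamma)$.

Put $C_\pm=[H,A_\pm]$. We have $C_-=\lambda(X\otimes B+Y\otimes B^\dagger)$, where $X|n\rangle=X_n|n\rangle$, $Y|n+1\rangle=Y_n|n-1\rangle$, and
$$X_n=u_n-u_{n+1},\qquad Y_n=\frac{nu_{n+1}-(n+1)u_n}{\sqrt{n(n+1)}}.$$
Substituting Eq. (15) gives:

- $X_n=-1/\sqrt N$ and $Y_n=0$ for $n<N$;
- $X_N=0$, $Y_N=-1/\sqrt{N+1}$ and $Y_{N+1}=0$;
- $|X_n|,|Y_n|\le\sqrt N/(N+1)$ for $n>N$.

In particular $C_\pm=QC_\pm Q$. Because $B^2=0$, the cross terms in $C_\pm^\dagger C_\pm$ vanish and $B^\dagger B+BB^\dagger\le1$. On level $n$, the coefficients of $B^\dagger B$ and $BB^\dagger$ in $\lambda^{-2}\sum_\pm\Gamma_\pm C_\pm^\dagger C_\pm$ are, respectively,
$$\Gamma_-X_n^2+\Gamma_+\tfrac{N+1}NY_{n+1}^2,\qquad\Gamma_-Y_{n-1}^2+\Gamma_+\tfrac{N+1}NX_n^2 ,$$
with $Y_0=Y_{-1}=0$. Both are at most $\Gamma/N$. For the second coefficient at $n<N$ this uses $\Gamma_+\le N\Gamma_-$, which follows from $\bar n\le1$. In our units, therefore,
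$$\sum_\pm\Gamma_\pm C_\pm^\dagger C_\pm\le\frac{\Gamma\lambda^2}NQ=Q,\qquad\|C_\pm\|=O(1/\xi).\tag{16}$$

Next, let $U(t,s)$ be the no-jump propagator, generated by $-iH-\hat\Gamma/2$, and set $\psi(t_0,t)=U(t,t_0)\rho(t_0)^{1/2}$. The operator $\psi\psi^\dagger$ is the part of $\rho(t)$ with no jump since $t_0$, so it decreases as $t_0$ recedes.

Fix a window length $T$. We average over $t_0\in[0,\mathcal T]$, and let $\mathcal T\to\infty$ along a sequence that realizes the largest limiting fidelity. Boundary terms $O(T/\mathcal T)$ then disappear. Afterwards we let $x\to0$, and finally $T\to\infty$. Implicit constants may depend on $T$ only.

For operator-valued functions of $(t_0,t)$ we use the Hilbert norm
$$\|\phi\|^2=\frac1{\mathcal T}\int_0^{\mathcal T}dt_0\int dt\;\mathrm{Tr}\,\phi^\dagger\phi .$$
Following Howland [14], we introduce on this space the contraction semigroup
$$(e^{-u\mathcal D}\phi)(t_0,t)=U(t,t-u)\,\phi(t_0,t-u),\qquad\mathcal D=\partial_t+iH+\hat\Gamma/2 .$$
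Let $w=\sqrt{2/T}\sin[\pi(t-t_0-T)/T]$ for $T\le t-t_0\le2T$, and $w=0$ otherwise. Define
$$\phi_\pm=wA_\pm\psi,\qquad\tilde\phi_\pm=w\ell_\pm\psi .$$

Let $\epsilon_0$ be the time average of $\mathrm{Tr}\,Q\psi\psi^\dagger$ at $t_0=t-T$. We decompose $\rho(t)$ according to the time $t-u$ of the last jump. Using $\psi\psi^\dagger\le\rho$ and $\int w^2dt_0\le1$, we get
$$\epsilon\ge\epsilon_0+\sum_\pm\Gamma_\pm\int_0^T\|Qe^{-u\mathcal D}\tilde\phi_\pm\|^2du .\tag{17}$$
Monotonicity in $t_0$ also gives $\|wQ\psi\|^2\le\epsilon_0$. By Eq. (16), the numbers $\omega_\pm=\|wC_\pm\psi\|$ are $O(1)$ and satisfy
$$\sum_\pm\Gamma_\pm\omega_\pm^2\le\epsilon_0 .\tag{18}$$

Since $\ell_\pm$ are unbounded, we need an estimate on high photon numbers. Let $\zeta$ be the average probability of $n>N/\sqrt x$. Always $\zeta\le3\Gamma$, and $\zeta=o(\Gamma)$ for tame controllers.

Take $\Phi=\min\{1,(\xi^2\hat n/N-1)_+\}$. For small $x$, the commutator $[H,\Phi]$ has norm $O(1)$ and is supported on $n>N/\sqrt x$. Along $\psi$ we have $d\langle\Phi\rangle/dt=\langle i[H,\Phi]\rangle-\langle\Phi\hat\Gamma\rangle$. Hence the average of $\int_{t_0}^{t_0+2T}\langle\Phi\hat\Gamma\rangle dt$ is $O(\zeta)$. The operator $(1-\Phi)\hat\Gamma Q$ is at most $\Gamma/\sqrt x$ for $n\le N/\sqrt x$ and at most $2$ above that. Thus, averaged over $t_0$,
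$$\int_{t_0}^{t_0+2T}\mathrm{Tr}\,(Q\hat\Gamma\psi\psi^\dagger)\,dt=O(\zeta+\Gamma x^{1/6}).\tag{19}$$

It follows that $\psi$ loses only $O(\Gamma)$ of its norm within the window. Since $(\ell_\pm-A_\pm)P=0$ and $\ell_\pm^\dagger\ell_\pm\le1+2\hat\Gamma/\Gamma$, it also follows that
$$\|\phi_\pm\|=1+o(1),\qquad\|\tilde\phi_\pm-\phi_\pm\|^2=O(\zeta/\Gamma+x^{1/6}),\qquad\langle\phi_\pm,\tilde\phi_\pm\rangle=1+o(1).\tag{20}$$
For the last relation, note that $\tilde\phi_\pm-\phi_\pm$ has no component on level $N\pm1$, while $\phi_\pm$ lies within $O(\xi)$ of that level.

We now drop the index $\pm$. We have $\mathcal D\psi=0$, $[\hat\Gamma,A]=\pm\mu\gamma A$ and $\mathcal D^\dagger=-\mathcal D+\hat\Gamma$. All operators acting on $\psi$ below are bounded, and
$$\mathcal D\phi=\dot wA\psi+iwC\psi+O(\Gamma),\qquad\mathcal D^\dagger\phi=-\mathcal D\phi+O(\Gamma).$$
For small $x$, both vectors have norm at most $\Omega\|\phi\|$, where $\Omega=\omega+4/T$ and $\omega$ now stands for $\omega_\pm$.

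The vectors $\phi$ and $\mathcal D^\dagger\phi$ lie within $O(\xi)$ of the range of $Q$. They are also almost orthogonal in the real inner product, because $2\,\mathrm{Re}\langle\phi,\mathcal D^\dagger\phi\rangle=\langle\phi,\hat\Gamma\phi\rangle=O(\Gamma)$. Put
$$c(u)=\mathrm{Re}\langle\phi,e^{-u\mathcal D}\tilde\phi\rangle,\qquad\text{so that}\qquad c'(u)=-\mathrm{Re}\langle\mathcal D^\dagger\phi,e^{-u\mathcal D}\tilde\phi\rangle .$$
This function vanishes for $u\ge T$, because the supports separate. Bessel's inequality gives
$$\int_0^T\|Qe^{-u\mathcal D}\tilde\phi\|^2du\ge\int_0^\infty\Big(c^2+\frac{c'^2}{\Omega^2}\Big)du-o(1).\tag{21}$$
The integrand on the right is at least $-2cc'/\Omega$. For every controller, the right side is therefore at least $1/\Omega-o(1)$.

For a tame controller, Eq. (20) lets us replace $\tilde\phi$ by $\phi$ throughout Eq. (21), at a cost $o(1)$. Every contraction semigroup is the compression of a unitary group [15], so $c(|u|)$ is then positive definite. Furthermore $c'(0^+)=O(\Gamma)$, and for $u>0$
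$$|c''(u)|=\big|\mathrm{Re}\langle\mathcal D^\dagger\phi,e^{-u\mathcal D}\mathcal D\phi\rangle\big|\le\Omega^2c(0).$$
Applying Eq. (12) to $c(|u|/\Omega)/c(0)$ improves the bound to $K/\Omega-o(1)$.

Finally we insert this in Eq. (17), and use Jensen's inequality with the weights $\Gamma_\pm/\Gamma$ together with Eq. (18). With $y=\sqrt{\epsilon_0/\Gamma}$, the result is
$$\frac\epsilon\Gamma\ge y^2+\frac K{y+4/T}-o(1).\tag{22}$$
As $T\to\infty$, the minimum over $y\ge0$ tends to $3(K/2)^{2/3}$. Since $\Gamma=x^{2/3}$ in our units, this completes the proof of Eq. (1). The same step with $1$ in place of $K$ gives the bound for unrestricted controllers.

In summary, the best steady infidelity that a single coupled transition allows is of order $N(\mu\gamma/\lambda)^{2/3}$. At a fixed small error, the largest Fock state that can be held therefore scales as $(\lambda/\mu\gamma)^{2/3}$. The result applies to any linear mode described by Eqs. (2) and (3), including circuit resonators and ion motion in the Lamb–Dicke regime. If the condition $B^2=0$ is dropped, to admit a multilevel ladder or a bounded classical drive, Eq. (16) changes by at most a factor of four and the exponent $2/3$ survives. An intrinsic Kerr nonlinearity, as in Ref. [8], is a separate resource that our bound does not cover. Unlike the reservoir of Ref. [4], our protocols use a memory and feedback, and they assume that operations on the controller alone are ideal and fast. Whether a controller that is not tame can lower the prefactor from $2.26$ toward $1.88$ remains open.
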